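\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{The $*$-product on Riemann slice-domains over quaternions}
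\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Slice regular functions; $*$-product; Riemann slice-domains; stem functions; Stein domains}
\subjclass[2020]{Primary: 30G35; Secondary: 32A30, 32D10, 32D26}

\begin{abstract}
We determine the Riemann slice-domains on which slice regular functions form an algebra under the $*$-product, which answers a question of Dou and Ren. In any number of quaternionic variables, this happens exactly when the slice regular functions are the stem functions of a Stein Riemann domain with a real structure, and every such Stein domain occurs. In one variable we prove a necessary and sufficient condition that involves only paths in the domain and linear relations between imaginary units. No topological condition can replace it, even for subsets of the quaternions.
\end{abstract}

\maketitle

\section{Introduction}

Slice regular functions were introduced by Gentili and Struppa \cite{GS} as a quaternionic counterpart of holomorphic functions which includes the power series $\sum q^ka_k$. The pointwise product of two of them is in general not slice regular. Its place is taken by the $*$-product, defined for power series in \cite{GSt08}, on axially symmetric slice domains in \cite{CGSS}, and by means of stem functions in \cite{GP}. The theories of zeros, quotients and factorization all rest on this product (see \cite{GSS}).

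Dou and Ren \cite{DR1} discovered that a slice regular function need not extend to the axially symmetric completion of its domain. They introduced the slice topology and Riemann slice-domains in order to carry out analytic continuation, and they raised the problem of deciding on which Riemann slice-domains the $*$-product exists. Near a real point, $f*g$ is the slice regular function that equals $fg$ on the real axis. The problem is whether it continues to the whole domain. In \cite{DR2} the domains for which it always does are called \emph{$*$-preserving}, and the question is left open even for the slice-domain of existence of the square root.

Since then, sufficient conditions have been found for domains with one sheet. Gentili and Stoppato \cite{GSt21} constructed the product on Euclidean domains that meet $\R$ and have connected slices; the local representation formula behind this was extended to more general Euclidean domains in \cite{GhS}. Dou, Jin, Ren and Yang \cite{DJRY} constructed it, in several variables, on self-stem-preserving sets. In such a set, every path in a slice that starts at a real point has a copy in a second slice. A characterization of the domains of slice regularity in $\HH$ is given in \cite{DJRS}, but to our knowledge no characterization of $*$-preserving domains has been given, even among subsets of $\HH$.

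A simple example shows where the difficulty lies. Continue $x^\alpha$ from $1$ to $-1$ through the upper half of the slice $\C_I$, and return through the upper half of $\C_J$. The function comes back multiplied by
\[
e^{-\alpha\pi J}e^{\alpha\pi I}.
\]
Two pairs $(I,J)$ can give the same factor for $\alpha=1/3$ and different factors for $\alpha=2/3$. So $x^{1/3}*x^{1/3}$ is not single-valued on the slice-domain of existence of $x^{1/3}$. Unlike complex analytic continuation, slice regular continuation forms linear combinations of branches and does not respect products. We treat the powers and the logarithm in Section \ref{sc-ex}, where the square root turns out to be $*$-preserving.

Our first main result describes the algebra whenever it exists. We attach to \emph{every} Riemann slice-domain with a real base point, in any number $n$ of variables, a Stein Riemann domain $X$ over $\C^n$ with a complex conjugation. We prove that the functions $g$ for which $f*g$ exists for all $f$ are exactly the stem functions on $X$ (Theorem \ref{th-mult}). Hence the slice-domain is $*$-preserving if and only if all its slice regular functions are stem functions on $X$. Every Stein Riemann domain with a conjugation and a fixed base point occurs, and this classifies $*$-preserving slice-domains up to their envelopes (Theorem \ref{th-str}).

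Our second main result decides the problem in one variable from the domain alone. We take formal linear combinations of points of the slices, impose the linear relations that hold on the real axis, and transport these relations along paths. The result is a sheaf $\cE$ of vector spaces on $\C$, with a distinguished pair of vectors at the base point. \emph{The slice-domain is $*$-preserving if and only if the continuations of this pair form a basis of every stalk of $\cE$} (Theorem \ref{th-crit}). Necessity depends on an existence theorem for holomorphic functions subject to infinitely many linear relations (Theorem \ref{th-sep}).

For subsets of $\HH$ the criterion takes a shorter form, and the product does not depend on the base point (Theorem \ref{th-sch}). A domain of slice regularity in $\HH$ is $*$-preserving only when it is axially symmetric (Corollary \ref{co-dsr}). Finally, we exhibit domains made of four balls joined through six half-planes which are $*$-preserving exactly when the six imaginary units do not form three pairs of a M\"obius involution (Example \ref{ex-k4}). Thus a homeomorphism of $\HH$ that permutes the half-planes can destroy the $*$-product.

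\section{Riemann slice-domains and stem functions}\label{sc-pre}

In this section we fix the notation, and we rewrite slice regular functions as complex-valued holomorphic functions subject to linear relations.

Let $\Sp:=\{I\in\HH:I^2=-1\}$ and $\C_I:=\R+\R I$. We identify $\C$ with $\C_i$ and write $z^I:=x+yI$ for $z=x+yi\in\C^n$. The slice cone is $\HH^n_s:=\bigcup_I\C_I^n$, so that $\HH^1_s=\HH$. A subset is \emph{slice-open} if it meets each $\C_I^n$ in an open set. This topology is Hausdorff and locally path-connected, and it induces the Euclidean topology on each slice \cite{DR1,DRS1,DRS2}.

\begin{defn}
A \emph{Riemann slice-domain} is a triple $\cG=(G,\pi,x_0)$, where $G$ is a connected Hausdorff space, $\pi:G\to\HH^n_s$ is a local homeomorphism for the slice topology, $x_0\in G$, and $a_0:=\pi(x_0)\in\R^n$. We put $G_I:=\pi^{-1}(\C_I^n)$ and $G_\R:=\pi^{-1}(\R^n)$. A function $f:G\to\HH$ is \emph{slice regular} if on each $G_I$ it is $C^1$ and
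\[
\Big(\frac{\partial}{\partial x_k}+I\frac{\partial}{\partial y_k}\Big)f=0,\qquad k=1,\dots,n.
\]
The space of these functions is denoted by $\SR(G)$.
\end{defn}

Let
\[
Y:=\{(q,I):I\in\Sp,\ q\in G_I\}
\]
be the disjoint union of the slices, and define $\rho:Y\to\C^n$ by $\pi(q)=\rho(q,I)^I$. Then $Y$ is a disconnected Riemann domain over $\C^n$. A non-real point $q\in G_I$ appears twice in $Y$, as $(q,I)$ and $(q,-I)$, over conjugate points.

\begin{lem}\label{lm-conn}
(a) Every component of $G_I$ meets $G_\R$.

(b) Let $S$ be a nonempty union of components of $Y$. Suppose that $(x,I)\in S$ with $x\in G_\R$ implies $(x,J)\in S$ for all $J$. Then $S=Y$.
\end{lem}

\begin{proof}
A subset of $G$ is open if and only if its trace on each $G_I$ is open. A component of $G_I$ missing $G_\R$ would therefore be open and closed in $G$ without containing $x_0$. This proves (a). By (a), the condition $(q,I)\in S$ depends only on $q$. The points $q$ satisfying it form a nonempty open and closed subset of $G$.
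\end{proof}

Let $\cA$ be the algebra of germs at $a_0$ of real analytic functions $\R^n\to\HH$, with the pointwise product. On power series this is the usual $*$-product. Each $f\in\SR(G)$ has a germ in $\cA$ at $x_0$, and this germ determines $f$: apply Lemma \ref{lm-conn} to the components on which a function vanishes. We identify $\SR(G)$ with the resulting subspace
\[
V=V(\cG)\subset\cA.
\]
It contains the constants, and it is stable under right multiplication by constants and under the derivatives $\partial_k:=\partial/\partial x_k$.

\begin{defn}
We call $\cG$ \emph{$*$-preserving} if $V$ is a subalgebra of $\cA$.
\end{defn}

This is the extension property considered in \cite{DR2}. We impose no symmetry on $G$.

We regard $\HH=\C\oplus j\C$ as a complex vector space through right multiplication, and denote its complex dual by $\HH'$. For $I\in\Sp$ choose a unit quaternion $u_I$ with $I=u_Iiu_I^{-1}$, taking $u_i=1$. Define $\lambda_I\in\HH'$ by $u_I^{-1}a\in\lambda_I(a)+j\C$. Then
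\begin{equation}\label{eq-lam}
\lambda_I(Ia)=i\lambda_I(a),\qquad \ker\lambda_I=\{a:Ia=-ai\}.
\end{equation}
The kernel determines $I$, so $\lambda_I,\lambda_J$ form a basis of $\HH'$ whenever $I\ne J$. The map $a\mapsto\overline{\lambda_I(aj)}$ is complex linear with kernel $\{a:Ia=ai\}$. Hence there are constants $c_I\neq0$ with
\begin{equation}\label{eq-conj}
\lambda_{-I}(a)=c_I\,\overline{\lambda_I(aj)}.
\end{equation}

The next statement is a form of the splitting lemma, in the spirit of the twistor description in \cite{GSaS}.

\begin{prop}\label{pr-scal}
Put $\hat f(q,I):=\lambda_I(f(q))$. The map $f\mapsto\hat f$ is a complex linear bijection from $\SR(G)$ onto the space of holomorphic functions $\Phi$ on $Y$ such that
\begin{equation}\label{eq-R}
\sum_l c_l\,\Phi(x,I_l)=0\qquad\text{whenever}\qquad x\in G_\R,\quad \sum_l c_l\lambda_{I_l}=0 .
\end{equation}
It commutes with the $\partial_k$.
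\end{prop}

\begin{proof}
A function $\Phi$ on $Y$ equals $\hat f$ for some, necessarily unique, $f:G\to\HH$ exactly when \eqref{eq-R} holds. Indeed, at a non-real point the two values $\Phi(q,\pm I)$ may be prescribed freely. By \eqref{eq-lam}, $\lambda_I$ transforms $\partial/\partial x_k+I\partial/\partial y_k$ into $\partial/\partial x_k+i\partial/\partial y_k$. The equations on $G_I$ and on $G_{-I}$ are the same, and $\lambda_I,\lambda_{-I}$ form a basis. So $f$ satisfies them if and only if $\hat f(\cdot,I)$ and $\hat f(\cdot,-I)$ are holomorphic.
\end{proof}

Let $\cO$ be the sheaf of holomorphic functions on $\C^n$. We identify $\cO_{a_0}$ with the complex-valued germs in $\cA$, so that $\cA=\cO_{a_0}\oplus j\cO_{a_0}$. We put $\phi^\dagger(z):=\overline{\phi(\bar z)}$. In $\cA$ we have $\phi j=j\phi^\dagger$.

Let $(X,\varpi,p_0)$ be a connected Riemann domain over $\C^n$ with $\varpi(p_0)=a_0$. Taking germs at $p_0$, we regard $\cO(X)$ as a subalgebra of $\cO_{a_0}$. For $\phi\in\cO(X)$ and $p\in X$, we write $\phi_p\in\cO_{\varpi(p)}$ for the germ at $p$.

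\begin{defn}
We call $X$ a \emph{real Riemann domain} if it has a continuous involution $\sigma$ with $\varpi\circ\sigma=\overline{\varpi}$ and $\sigma(p_0)=p_0$. A \emph{stem function} on $X$ is a holomorphic map $F:X\to\HH\otimes_\R\C$ with $F\circ\sigma=\overline F$, the conjugation acting on the factor $\C$. The germs at $p_0$, along $\R^n$, of the stem functions form a subalgebra $\cS(X)$ of $\cA$.
\end{defn}

For $X\subset\C$ these are the stem functions of \cite{GP}. Let $\cO_\R(X)$ consist of the $\phi\in\cO(X)$ with $\phi\circ\sigma=\bar\phi$. Then $\cO(X)=\cO_\R(X)\oplus i\cO_\R(X)$, and so
\[
\cS(X)=\cO_\R(X)\otimes_\R\HH=\cO(X)\oplus j\cO(X).
\]
Thus $f\in\cS(X)$ if and only if $\mu f\in\cO(X)$ for all $\mu\in\HH'$.

We shall use the classical \emph{domain of existence} of a set $\cN\subset\cO_{a_0}$ of germs converging on a common ball. This is the pointed Riemann domain $X$, unique up to isomorphism, such that $\cN\subset\cO(X)$ and
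\begin{itemize}
\item[(E1)] if $p\ne p'$ lie over the same point, then $\phi_p\ne\phi_{p'}$ for some $\phi\in\cN$;
\item[(E2)] if all $\phi_p$, $\phi\in\cN$, extend holomorphically to a ball $B\ni\varpi(p)$, then $\varpi$ has a section over $B$ through $p$.
\end{itemize}
By the theorems of Cartan--Thullen and Oka, $X$ is Stein. Conversely, a Stein Riemann domain $X$ is the domain of existence of $\cO(X)$ (see \cite{FG} and \cite[Section 5.4]{Ho}). If $\cN^\dagger=\cN$, then $X$ is real, by uniqueness.

There is a slice analogue. Let $W\subset\cA$ be a set of germs converging on a common ball. Consider the sheaf on $\HH^n_s$ of families of slice regular functions indexed by $W$. Its \'etale space is Hausdorff, by the identity principle \cite{DRS2}. The component containing the germ of the given family at $a_0$ is a Riemann slice-domain $\cG_W$, the largest one to which all members of $W$ extend. In the language of \cite{DR1}, $\cG_{\{f\}}$ is the \emph{slice-domain of existence} of $f$, and $\cG_{V(\cG)}$ is the \emph{envelope of slice regularity} of $\cG$.

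\begin{prop}\label{pr-hull}
If $X$ is a real Riemann domain and $W\subset\cS(X)$, then $W\subset V(\cG_W)\subset\cS(X)$.
\end{prop}

\begin{proof}
Fix $I$. Write each $f\in W$ as $\sum\phi_lc_l$ with $\phi_l\in\cO_\R(X)$ and $c_l\in\HH$. The function $\sum\phi_l^Ic_l$ on $X$ is holomorphic in the coordinate $\varpi^I$. At each $p\in X$ these functions define a germ of a family of slice regular functions at $\varpi(p)^I$. If $\varpi(p)$ is not real, this is because small balls in $\C_I^n$ are slice-open. If it is real, we expand in power series on a ball independent of $f$. We obtain a continuous map from $X$ to the $I$-slice of $\cG_W$ that preserves coordinates and base points. Hence $\lambda_Ig\in\cO(X)$ for every $g\in V(\cG_W)$ and every $I$.
\end{proof}

\section{Powers and the logarithm}\label{sc-ex}

In this section $n=1$ and $a_0=1$. We show that a slice-domain of existence can fail to be $*$-preserving. Here $\pi$ denotes the number, and $q$ denotes the projection to $\HH$.

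\begin{prop}\label{pr-pow}
Let $\alpha\in\R\setminus\mathbb Z$. The slice-domain of existence $\cG_\alpha$ of $x^\alpha$ is $*$-preserving if and only if $2\alpha\in\mathbb Z$. The slice-domain of existence of $\log x$ is not $*$-preserving.
\end{prop}

\begin{proof}
Let $\omega_{I,J}$ be the loop that runs from $1$ to $-1$ along the upper unit half-circle of $\C_I$ and returns along that of $\C_J$. Along it, $x^\beta$ continues to $x^\beta m_\beta(I,J)$, where $m_\beta(I,J):=e^{-\beta\pi J}e^{\beta\pi I}$. Take $I\perp J$. Then
\begin{equation}\label{eq-m}
m_\beta(I,J)=\cos^2\beta\pi+\sin\beta\pi\,\big((I-J)\cos\beta\pi+IJ\sin\beta\pi\big).
\end{equation}
If a unit quaternion $u$ commutes with $m_\alpha(I,J)$, the lifts to $\cG_\alpha$ of $\omega_{I,J}$ and $\omega_{uIu^{-1},uJu^{-1}}$ have the same endpoint. Suppose that $x^{2\alpha}\in V(\cG_\alpha)$. Then every such $u$ commutes with $m_{2\alpha}(I,J)$. So the imaginary part of $m_{2\alpha}(I,J)$ is a multiple of that of $m_\alpha(I,J)$. By \eqref{eq-m}, either $\sin2\alpha\pi=0$ or $\sin(2\alpha\pi-\alpha\pi)=0$. The latter is excluded, so $2\alpha\in\mathbb Z$.

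Conversely, let $2\alpha$ be an odd integer, and let $X$ be the Riemann surface of $\sqrt z$ over $\C\setminus\{0\}$. Proposition \ref{pr-hull} gives $V(\cG_\alpha)\subset\cS(X)$. The extension $s$ of $x^\alpha$ satisfies $q\,\partial s=\alpha s$. No nonzero power series at $0$ solves this equation, so $q$ does not vanish on $\cG_\alpha$. Every element of $\cS(X)$ has the form $\sum x^ka_k+x^\alpha\sum x^kb_k$, with Laurent series converging on $\C\setminus\{0\}$. It extends to $\cG_\alpha$ as $\sum q^ka_k+\sum q^ksb_k$. Hence $V(\cG_\alpha)=\cS(X)$, which is an algebra.

Differentiating in $\beta$ at $0$, we see that along $\omega_{I,J}$
\[
\log x\mapsto\log x+\pi(I-J),\qquad \log^2x\mapsto\log^2x+2\pi(I-J)\log x-2\pi^2(1+JI).
\]
For $I\perp J$, the loops $\omega_{I,J}$ and $\omega_{-J,-I}$ give the same continuation of $\log x$ and different continuations of $\log^2x$.
\end{proof}

\begin{rmk}
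The base point matters. On $\cG_{1/2}$ we have $s*s=q$. At the end of the lift of $\omega_{I,J}$ with $I\perp J$, the germ of $s$ is $\sqrt x\,IJ$, whose pointwise square is $-x$.
\end{rmk}

\section{Technical lemmas}

In this section $\cG$ is an arbitrary Riemann slice-domain over $\HH^n_s$. We construct the Riemann domain $X(\cG)$ and prove two lemmas on analytic continuation.

Define the algebra of \emph{multipliers} and its complex part by
\[
\cM:=\{g\in\cA:Vg\subset V\},\qquad \cN:=\cM\cap\cO_{a_0}.
\]
We have $\HH\subset\cM\subset V$. The identity $f\,\partial_kg=\partial_k(fg)-(\partial_kf)g$ shows that $\cM$ and $\cN$ are stable under derivatives. The real part $\frac14(g-igi-jgj-kgk)$ of a multiplier is a multiplier, and hence so are its four real components. Therefore
\[
\cM=\cN\oplus j\cN,\qquad \cN^\dagger=\cN .
\]
Each $\phi\in\cN$ is the germ of $\hat\phi$ at $(x_0,i)$, so the elements of $\cN$ converge on a common ball.

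\begin{defn}
We denote by $X=X(\cG)$ the domain of existence of $\cN$. It is a real Stein Riemann domain.
\end{defn}

\begin{lem}\label{lm-ode}
Let $B\subset\C^n$ be a ball, $z\in B$, and let $c_1,\dots,c_m$ be meromorphic germs at $z$. If $u\in\cO_z$ and all its derivatives belong to $\sum_kc_k\,\cO(B)$, then $u$ extends holomorphically to $B$.
\end{lem}

\begin{proof}
Write $\partial^\alpha u=\sum_kc_kv_{\alpha,k}$ with $v_\alpha\in\cO(B)^m$. Let $B'\Subset B$ be a concentric ball containing $z$. The $v_\alpha$ with $|\alpha|<N$ generate a coherent subsheaf of $\cO^m$, increasing with $N$. Such a sequence is stationary on relatively compact sets \cite{GR}. By Cartan's Theorem B, there is $N$ such that each $v_\alpha$ with $|\alpha|=N$ is an $\cO(B')$-linear combination of the $v_\beta$ with $|\beta|<N$. So near $z$ the vector $U:=(\partial^\beta u)_{|\beta|<N}$ satisfies $\partial_kU=A_kU$, with matrices $A_k$ holomorphic on $B'$. For $w\in B'$, solve the linear equation
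\[
Z'(t)=\sum_k(w_k-z_k)A_k\big(z+t(w-z)\big)Z(t),\qquad Z(0)=U(z).
\]
Then $Z(1)$ is holomorphic in $w\in B'$ and equals $U(w)$ near $z$. Now let $B'$ increase to $B$.
\end{proof}

\begin{defn}
A \emph{branch} at $z\in\C^n$ is a complex linear map $\epsilon:V\to\cO_z$ that commutes with the $\partial_k$. It is \emph{pure of type} $p\in\varpi^{-1}(z)$ if
\[
\epsilon(f\phi)=\epsilon(f)\,\phi_p,\qquad f\in V,\ \phi\in\cN .
\]
It \emph{splits} if it is a finite sum of pure branches.
\end{defn}

\begin{lem}\label{lm-split}
Let $\epsilon=\epsilon_1+\dots+\epsilon_m$, where the $\epsilon_l$ are pure branches at $z$ of distinct types $p_l$.

(a) If $\epsilon=0$, then all $\epsilon_l=0$. So the decomposition of a split branch is unique.

(b) Suppose that all $\epsilon_l\ne0$ and that $\epsilon(V)\subset\cO(B)$ for a ball $B\ni z$. Then $\epsilon_l(V)\subset\cO(B)$, there are sections $s_l:B\to X$ through the $p_l$, and at each $w\in B$ the branch defined by $\epsilon_l$ is pure of type $s_l(w)$.
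\end{lem}

\begin{proof}
By (E1), and since $\cN$ is not a finite union of proper subspaces, there is $\theta\in\cN$ whose germs $\theta_{p_l}$ are distinct. We have
\[
\epsilon(f\theta^k)=\sum_l\theta_{p_l}^k\,\epsilon_l(f),\qquad k=0,\dots,m-1 .
\]
Inverting the Vandermonde matrix, we find meromorphic germs $c_{lk}$, independent of $f$, with
\[
\epsilon_l(f)=\sum_kc_{lk}\,\epsilon(f\theta^k).
\]
This proves (a). In case (b) it shows that $\epsilon_l(V)\subset\sum_kc_{lk}\cO(B)$. Since $\epsilon_l(V)$ is stable under derivatives, Lemma \ref{lm-ode} gives $\epsilon_l(V)\subset\cO(B)$.

Now fix $f$ with $\epsilon_l(f)\ne0$. For all $\phi\in\cN$ we have $\phi_{p_l}\in\epsilon_l(f)^{-1}\cO(B)$, and $\cN$ is stable under derivatives. By Lemma \ref{lm-ode} again, every $\phi_{p_l}$ extends to $B$, and (E2) provides $s_l$. The identity $\epsilon_l(g\phi)=\epsilon_l(g)\,(\phi\circ s_l)$, for $g\in V$, holds near $z$ and hence on $B$.
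\end{proof}

\section{The structure of $*$-preserving slice-domains}

In this section we identify the multipliers of an arbitrary Riemann slice-domain, and then classify the $*$-preserving ones. For $\eta\in Y$, let $\epsilon_\eta$ be the branch that sends $f$ to the germ of $\hat f$ at $\eta$. By \eqref{eq-R} and \eqref{eq-conj}, for $x\in G_\R$ we have
\begin{equation}\label{eq-br}
\sum_lc_l\,\epsilon_{(x,I_l)}=0\ \ \text{if}\ \sum_lc_l\lambda_{I_l}=0,\qquad
\epsilon_{(x,-I)}(f)=c_I\,\epsilon_{(x,I)}(fj)^\dagger .
\end{equation}

\begin{thm}\label{th-mult}
For every Riemann slice-domain $\cG$ over $\HH^n_s$, all the branches $\epsilon_\eta$ split, and
\[
\cM=\cS(X(\cG)).
\]
\end{thm}

\begin{proof}
Let $S$ be the set of $\eta\in Y$ for which $\epsilon_\eta$ splits. By Lemma \ref{lm-split}(b), $S$ is a union of components of $Y$. It contains $(x_0,I)$, since $\epsilon_{(x_0,I)}$ is pure of type $p_0$.

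If $\epsilon$ is pure of type $p$, then $\tilde\epsilon(f):=\epsilon(fj)^\dagger$ is a pure branch of type $\sigma(p)$, because
\[
\tilde\epsilon(f\phi)=\epsilon(fj\phi^\dagger)^\dagger=\tilde\epsilon(f)\big((\phi^\dagger)_p\big)^\dagger=\tilde\epsilon(f)\,\phi_{\sigma(p)} .
\]
So, by \eqref{eq-br}, $(x,I)\in S$ with $x\in G_\R$ implies $(x,-I)\in S$. Every $\epsilon_{(x,J)}$ is a linear combination of $\epsilon_{(x,\pm I)}$, so $(x,J)\in S$. Lemma \ref{lm-conn} gives $S=Y$.

Let $f\in V$ and $h\in\cO(X)$. For a split branch $\epsilon=\sum\epsilon_l$ with types $p_l$, put
\[
T(\epsilon):=\sum_l\epsilon_l(f)\,h_{p_l}.
\]
By Lemma \ref{lm-split}(a), $T$ is well defined and linear in $\epsilon$. By Lemma \ref{lm-split}(b), the germs $T(\epsilon_\eta)$ are the germs of one holomorphic function $\Phi$ on $Y$. By linearity and \eqref{eq-br}, $\Phi$ satisfies \eqref{eq-R}. Hence $\Phi=\hat g$ for some $g\in V$. At $x_0$ we get $\lambda_Ig=(\lambda_If)h$ for all $I$, that is, $g=fh$. Thus $\cO(X)\subset\cN$. The reverse inclusion holds by the definition of $X$. So $\cM=\cO(X)\oplus j\cO(X)=\cS(X)$.
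\end{proof}

\begin{thm}[Structure Theorem]\label{th-str}
For a Riemann slice-domain $\cG$ over $\HH^n_s$, the following are equivalent.
\begin{itemize}
\item[(a)] $\cG$ is $*$-preserving.
\item[(b)] $V(\cG)=\cS(X)$ for some real Riemann domain $X$.
\item[(c)] $V(\cG)=\cS(X(\cG))$.
\end{itemize}
In this case, for each $\eta\in Y$ there are unique distinct points $p_1,\dots,p_m\in X(\cG)$ over $\rho(\eta)$ and nonzero forms $\mu_1,\dots,\mu_m\in\HH'$ such that
\begin{equation}\label{eq-rep}
\epsilon_\eta(f)=\sum_{l=1}^m(\mu_lf)_{p_l},\qquad f\in V.
\end{equation}
Locally in $\eta$, the $p_l$ vary continuously and the $\mu_l$ are constant.

Moreover, $\cG\mapsto X(\cG)$ is a bijection, up to isomorphism on both sides, from the $*$-preserving slice-domains that equal their envelope of slice regularity onto the real Stein Riemann domains over $\C^n$.
\end{thm}

\begin{proof}
If (a) holds, then $V=\cM$, and Theorem \ref{th-mult} gives (c). The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear.

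Write $\epsilon_\eta=\sum\epsilon_l$, with nonzero pure branches of distinct types $p_l$. For $a\in\HH$ the germ $\epsilon_l(a)$ has zero derivatives, so it is a constant $\mu_l(a)$. If $f=\phi+j\psi$ with $\phi,\psi\in\cO(X)$, then
\[
\epsilon_l(f)=\mu_l(1)\phi_{p_l}+\mu_l(j)\psi_{p_l}=(\mu_lf)_{p_l}.
\]
This gives \eqref{eq-rep}. Uniqueness and the dependence on $\eta$ follow from Lemma \ref{lm-split}.

An envelope is determined by $V$, so (c) shows that the map $\cG\mapsto X(\cG)$ is injective. Given a real Stein Riemann domain $X$, let $\cG:=\cG_{\cS(X)}$. By Proposition \ref{pr-hull}, $V(\cG)=\cS(X)$. So $\cG$ is $*$-preserving and is its own envelope. Also $\cN=\cO(X)$, whose domain of existence is $X$.
\end{proof}

\begin{rmk}
The algebra $\cS(X)$ is stable under quaternionic conjugation of germs. So on a $*$-preserving slice-domain, the regular conjugate $f^c$ and the symmetrization $f*f^c$ always exist as well.
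\end{rmk}

\section{Chains and a separation theorem}

From now on $n=1$. In this section we construct the sheaf $\cE$ from the geometry of $G$. We then prove that it records all the constant-coefficient linear relations between the branches $\epsilon_\eta$.

\begin{defn}
A \emph{chain} over $z\in\C$ is a formal finite complex linear combination of points of $\rho^{-1}(z)\subset Y$. If $\eta_1,\dots,\eta_m:[0,1]\to Y$ are paths with the same projection to $\C$, we say that $\sum c_l\eta_l(0)$ is \emph{carried} to $\sum c_l\eta_l(1)$. The \emph{relations} form the smallest family of spaces of chains, one for each $z$, that is stable under carrying and contains the chains
\[
\sum_lc_l\,(x,I_l)\qquad\text{with}\qquad x\in G_\R,\quad\sum_lc_l\lambda_{I_l}=0 .
\]
Let $\cE_z$ be the space of chains over $z$ modulo the relations. The class of $(q,I)$ is written $[q,I]$.
\end{defn}

Local sections $s_l$ of $\rho$ over a disc give a map $z\mapsto\sum c_l[s_l(z)]$ into $\bigsqcup\cE_z$. If it vanishes at one point of the disc, it vanishes at all of them. These maps therefore make $\cE$ a sheaf of complex vector spaces on $\C$ which is \emph{Hausdorff}: a section over a connected set that vanishes at one point is zero.

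For $f\in V$, the chains that annihilate the germs of $\hat f$ include the generating relations, and they are stable under carrying by the identity theorem. Conversely, a sheaf morphism $\cE\to\cO$ defines a holomorphic function on $Y$ satisfying \eqref{eq-R}. So Proposition \ref{pr-scal} says that
\begin{equation}\label{eq-hom}
V=\operatorname{Hom}(\cE,\cO).
\end{equation}

A sheaf is \emph{countably generated} if there are countably many sections over discs whose germs span every stalk. Although $Y$ has uncountably many components, an argument of Poincar\'e--Volterra type gives the following.

\begin{lem}\label{lm-count}
The sheaf $\cE$ is countably generated.
\end{lem}

\begin{proof}
Let $\cE^{(0)}$ be generated by two sections through $[x_0,i]$ and $[x_0,-i]$. Suppose that a countably generated subsheaf $\cE^{(k)}$ has been defined. For each disc $D$ with rational center and radius, let $W(D)$ be the span of the sections of $\cE$ over $D$ that lie in $\cE^{(k)}$ at some point. Such a section also lies in $\cE^{(k)}$ at a rational point $z$, and $\cE(D)\to\cE_z$ is injective. So $W(D)$ has countable dimension. Let $\cE^{(k+1)}$ be generated by all the $W(D)$.

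The union $\cE'$ of the $\cE^{(k)}$ is countably generated. A section of $\cE$ over a connected open set that lies in $\cE'$ at one point does so everywhere. Hence the set of $(q,I)$ for which both $[q,I]$ and $[q,-I]$ lie in $\cE'$ is a union of components of $Y$. For real $x$, each $[x,J]$ is a linear combination of $[x,\pm I]$. By Lemma \ref{lm-conn}, $\cE'=\cE$.
\end{proof}

The proof of the next theorem adapts Malgrange's duality method for solving elliptic equations on open manifolds \cite{Ma}. The new point is Step 1, since the stalks may have infinite dimension and vary from point to point.

\begin{thm}[Separation Theorem]\label{th-sep}
Let $\cF$ be a countably generated Hausdorff sheaf of complex vector spaces on $\C$. For each $z_0\in\C$ and each nonzero $e_0\in\cF_{z_0}$, there is a morphism $\Phi:\cF\to\cO$ with $\Phi(e_0)(z_0)\ne0$.
\end{thm}

\begin{proof}
For a closed square $Q$, let $\cF(Q)$ be the space of sections over $Q$. Each of them extends to a neighborhood of $Q$. A \emph{field} is a finite sum of terms $ge$, where $Q$ is a closed square, $e\in\cF(Q)$ and $g\in L^2(Q)$, each term being extended by zero. We regard a field as a map $z\mapsto u(z)\in\cF_z$ defined almost everywhere.

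On a small disc about any point, finitely many given fields can be written as $u=\sum u_kb_k$, with coefficients in $L^2$ and sections $b_k$ that are linearly independent at every point. We write $\dbar u=v$ if locally $\dbar u_k=v_k$ in the sense of distributions. This does not depend on the $b_k$, because linear relations between sections over a disc have constant coefficients. The identity theorem gives:
\begin{itemize}
\item[(U)] if $\dbar u=0$ on a connected open set and $u=0$ on a nonempty open subset of it, then $u=0$ on the whole set.
\end{itemize}
Let $N$ be the space of fields of the form $\dbar u$, with $u$ a field.

Divide $K_m:=[-2^m,2^m]^2$ into closed dyadic squares of side $2^{-m}$. We choose finite-dimensional spaces $S_Q\subset\cF(Q)$ for these squares, by induction on $m$. First let $S_Q$ be spanned by the restriction of the space chosen for the parent square, if any, and by those of the first $m$ generators of $\cF$ whose discs contain $Q$. Then go down each column and enlarge the spaces so that:
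\begin{itemize}
\item[(S)] if $Q'$ lies directly above $Q$, every element of $\cF(Q)$ that agrees on the common side with an element of $S_{Q'}$ belongs to $S_Q$.
\end{itemize}
Each enlargement adds at most $\dim S_{Q'}$ dimensions. For squares $Q'$ outside $K_m$ we put $S_{Q'}=0$. Let
\[
H_m:=\bigoplus_QL^2(Q)\otimes S_Q .
\]
This is a Hilbert space of fields, and $H_m\subset H_{m+1}$ continuously. Every section is locally a combination of generators, so by compactness every field lies in some $H_m$.

\textbf{Step 1. If $u$ is a field and $\dbar u\in H_m$, then $u\in H_m$.}

By (U), $u=0$ outside $K_m$. We go down each column. Let $Q'$ lie directly above $Q$, and suppose that $u$ takes values in $S_{Q'}$ on $Q'$. About a point of $Q$ take a small disc $D$, and write $u=\sum u_kb_k$ there, with $b_1,\dots,b_r$ a basis of $S_Q$. For $k>r$, the function $u_k$ is holomorphic on the connected set $D\cap\operatorname{int}Q$. Put
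\[
\Sigma_D:=S_Q+\operatorname{span}\Big\{\sum_{k>r}u_k(w)b_k:\ w\in D\cap\operatorname{int}Q\Big\}\subset\cF(D).
\]
By the identity theorem, $\Sigma_D$ does not change if $w$ is restricted to a nonempty open subset. So it is the smallest space containing $S_Q$ in which $u$ takes its values on any such subset. It follows that the $\Sigma_D$ agree on overlaps and form a locally constant subsheaf of $\cF$ over $Q$. As $Q$ is simply connected, they come from one subspace $\Sigma\subset\cF(Q)$.

Now let $D\subset Q\cup Q'$ be a small disc about the midpoint of the common side. Modulo $S_Q+S_{Q'}$, the coefficients of $u$ are holomorphic on $D$ and vanish on $D\cap Q'$. Hence $\Sigma\subset S_Q+S_{Q'}$ over $D$. Let $e\in\Sigma$, and write $e=e'+e''$ over $D$ with $e'\in S_Q$ and $e''\in S_{Q'}$. Then $e-e'\in\cF(Q)$ agrees with $e''$ on the common side, so it lies in $S_Q$ by (S). Thus $\Sigma=S_Q$, and $u$ takes values in $S_Q$ on $Q$.

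\textbf{Step 2. The space $N_m:=N\cap H_m$ is closed in $H_m$.}

By Step 1, $N_m$ is the range of the closed operator $\dbar$ on $H_m$, with domain $\{u\in H_m:\dbar u\in H_m\}$. This operator is injective by (U). Cover $K_m$ by finitely many discs $D'\Subset D$ such that, on each $D$, all elements of $H_m$ are expressed through the same finitely many $b_k$. Apply the interior estimate for $\dbar$ and Rellich's theorem to the coefficients. They show that a sequence $u_\nu$ with $u_\nu$ and $\dbar u_\nu$ bounded in $H_m$ has a convergent subsequence. If $\|u_\nu\|=1$ and $\dbar u_\nu\to0$, the limit would be a nonzero element of the kernel. Hence $\|u\|\le C\|\dbar u\|$, and the range is closed.

\textbf{Step 3. A field outside $N$.}

Extend $e_0$ to a disc $D_1$ centered at $z_0$. Let $\psi$ be the indicator function of a much smaller concentric disc $D_0$, divided by its area. Suppose that $\psi e_0=\dbar u$. By (U), $u=0$ outside $\overline{D_0}$. On $D_1$ the coefficients of $u$ modulo $e_0$ are holomorphic, so they vanish. Thus $u=ge_0$, where $g$ has compact support and $\dbar g=\psi$. This contradicts $\int\psi=1$. So $\psi e_0\notin N$.

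\textbf{Step 4. Construction of $\Phi$.}

The maps $H_m/N_m\to H_{m+1}/N_{m+1}$ are bounded injections of Hilbert spaces, so their transposes have dense range. After rescaling the norms, we may assume that they have norm at most $1$. Choose $m_0$ with $\psi e_0\in H_{m_0}$, and a bounded form $T_{m_0}$ on $H_{m_0}/N_{m_0}$ with $T_{m_0}(\psi e_0)=1$. Then choose bounded forms $T_{m+1}$ on $H_{m+1}/N_{m+1}$ whose restrictions differ from $T_m$ by less than $2^{-m}\delta$ in norm. The limit $T$ is a linear form on the space of fields. It is continuous on each $H_m$ and vanishes on $N$. For small $\delta$ we have $T(\psi e_0)\ne0$.

Let $e$ be a section over an open set $U$. The map $g\mapsto T(ge)$, $g\in C_c^\infty(U)$, is a distribution, locally bounded for the $L^2$ norm, and it annihilates every $\dbar g$. By Weyl's lemma, $T(ge)=\int g\,\Phi(e)$ for a holomorphic function $\Phi(e)$ on $U$. The assignment $e\mapsto\Phi(e)$ is linear and compatible with restrictions. By the mean value property, $\Phi(e_0)(z_0)=T(\psi e_0)\ne0$.
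\end{proof}

\begin{cor}\label{co-null}
A chain $\sum c_l\eta_l$ is a relation if and only if $\sum c_l\epsilon_{\eta_l}=0$.
\end{cor}

\begin{proof}
Combine \eqref{eq-hom}, Lemma \ref{lm-count} and Theorem \ref{th-sep}.
\end{proof}

\section{The criterion for $*$-preserving slice-domains}

In this section we characterize $*$-preserving slice-domains over $\HH$ without reference to functions.

\begin{defn}
A \emph{frame} over $z$ is a pair $(e^+,e^-)\in\cE_z\oplus\cE_z$ obtained by continuing the pair $([x_0,i],[x_0,-i])$ along a path in $\C$ from $a_0$ to $z$. In other words, the path is cut into finitely many pieces, and on each piece the two vectors are represented by chains that are carried along it.
\end{defn}

The frames form a component $X_0$ of the \'etale space of $\cE\oplus\cE$. So $X_0$ is a pointed Riemann domain over $\C$.

\begin{thm}[Criterion]\label{th-crit}
A Riemann slice-domain $\cG$ over $\HH$ is $*$-preserving if and only if, for every $z\in\C$, the vectors $e^+$, $e^-$ of all the frames over $z$, listed frame by frame, form a basis of $\cE_z$. In this case $X(\cG)\cong X_0$.
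\end{thm}

\begin{proof}
For a Riemann domain $X$ over $\C$, let $\cK^X$ be the sheaf whose stalk at $z$ consists of the finite sums $\sum\mu_l[p_l]$ with $p_l\in\varpi^{-1}(z)$ and $\mu_l\in\HH'$. Locally, a section has the form $\sum\mu_l[s_l(z)]$, with disjoint sections $s_l$ of $X$ and constant $\mu_l\ne0$. This has two consequences. First, morphisms $\cK^X\to\cO$ correspond to holomorphic maps $X\to\HH=\C^2$. Second,
\begin{itemize}
\item[(K)] a section of $\cK^X$ over a connected set that equals $\mu[p]$ at one point, with $\mu\neq0$, has the form $\mu[s(z)]$ for a section $s$ of $X$.
\end{itemize}

\textbf{1. Sufficiency.} For a frame $p=(e^+,e^-)$, send $\lambda_{\pm i}[p]$ to $e^\pm$. The basis condition says that this morphism $\cK^{X_0}\to\cE$ is an isomorphism. By \eqref{eq-hom}, $V$ then consists of the germs $f$ with $\lambda_{\pm i}f\in\cO(X_0)$. That is,
\[
V=\cO(X_0)\oplus j\cO(X_0).
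\]
So $V$ is stable under right multiplication by $\cO(X_0)$. It is always stable under right multiplication by $j$. Hence it is an algebra.

\textbf{2. Necessity.} Let $\cG$ be $*$-preserving, so that $V=\cS(X)$ with $X=X(\cG)$. Send $\eta\in Y$ to $\sum\mu_l[p_l]$, as in \eqref{eq-rep}. By Lemma \ref{lm-split}(a) and Corollary \ref{co-null}, a chain is sent to $0$ if and only if it is a relation. We obtain an injective sheaf morphism
\[
\kappa:\cE\to\cK^X .
\]

Suppose that $\kappa$ is not surjective at $z_0$. Then some nonzero linear form on $\cK^X_{z_0}$ vanishes on the image. It has the form $\sum\mu_l[p_l]\mapsto\sum\mu_l(b_{p_l})$, for a nonzero family $(b_p)$ in $\HH$ indexed by $\varpi^{-1}(z_0)$. This fiber is closed and discrete in the open Riemann surface $X$. By the interpolation theorem \cite[Section 26]{Fo}, there is a holomorphic map $F:X\to\HH$ with $F(p)=b_p$ on the fiber. Its germ is an element $f\in\cS(X)=V$, and \eqref{eq-rep} shows that $\hat f$ vanishes on $\rho^{-1}(z_0)$.

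So $\hat f/(\rho-z_0)$ is holomorphic on $Y$. It satisfies \eqref{eq-R} away from $z_0$, and hence everywhere by continuity. Therefore $f=g\cdot(x-z_0)$ with $g\in V=\cS(X)$. But then $F$ vanishes on $\varpi^{-1}(z_0)$, a contradiction.

Thus $\kappa$ is an isomorphism. It sends $[x_0,\pm i]$ to $\lambda_{\pm i}[p_0]$. By (K), it sends the frames exactly to the pairs $(\lambda_i[p],\lambda_{-i}[p])$ with $p\in X$. This proves the basis condition and identifies $X_0$ with $X$.
\end{proof}

\section{Slice-domains in $\HH$}

In this section $\Omega\subset\HH$ is a slice-open, slice-connected set with $\Omega_\R:=\Omega\cap\R\ne\varnothing$, and $\pi$ is the inclusion. We put
\[
D_I:=\{z\in\C:z^I\in\Omega\}.
\]

\begin{thm}\label{th-sch}
The following are equivalent.
\begin{itemize}
\item[(a)] $\Omega$ is $*$-preserving for some base point in $\Omega_\R$.
\item[(b)] For all $f,g\in\SR(\Omega)$ there is $h\in\SR(\Omega)$ with $h=fg$ on the whole of $\Omega_\R$.
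\item[(c)] For every $f\in\SR(\Omega)$ and every $I$, the map $f:\Omega_\R\to\HH=\C^2$ extends holomorphically to $D_I$.
\item[(d)] For all $I,J$, the section $x\mapsto[x,J]$ of $\cE$ extends from $\Omega_\R$ to $D_I$.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(d). Use the isomorphism $\kappa:\cE\to\cK^X$ above. For $x\in\Omega_\R$, the stalk $\cE_x$ is spanned by $[x,\pm i]$. It is nonzero, as the constant functions show. So $X$ has exactly one point $p(x)$ over $x$. Testing \eqref{eq-rep} on constants gives $\kappa[x,J]=\lambda_J[p(x)]$ for all $J$. Every component of $D_I$ meets $\R$. By (K), there is therefore a section $s:D_I\to X$ with $\kappa[z^I,I]=\lambda_I[s(z)]$, and $s=p$ on $\Omega_\R$. The required extension is $\kappa^{-1}(\lambda_J[s(z)])$.

(d)$\Rightarrow$(c). Apply the morphism $\cE\to\cO$ defined by $f$ to the extensions of $[x,\pm i]$.

(c)$\Rightarrow$(b). Let $A$ be the algebra of functions $\Omega_\R\to\C$ that extend holomorphically to every $D_I$. It is stable under conjugation, since $D_{-I}$ is the mirror image of $D_I$. So $A\oplus jA$ is an algebra under the pointwise product. By (c), it contains the restrictions of all slice regular functions. Conversely, let $h\in A\oplus jA$ have the extensions $h_I$ to $D_I$. Then $\Phi(z^I,I):=\lambda_I(h_I(z))$ satisfies \eqref{eq-R}, so $h$ is the restriction of a slice regular function.

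(b)$\Rightarrow$(a) is clear.
\end{proof}

Following \cite{DRS1}, $\Omega$ is a \emph{domain of slice regularity} if there are no slice-open sets $\varnothing\ne\Omega_1\subset\Omega\cap\Omega_2$, with $\Omega_2\not\subset\Omega$ slice-connected, such that every $f\in\SR(\Omega)$ agrees on $\Omega_1$ with a slice regular function on $\Omega_2$. Many such domains are not axially symmetric \cite{DJRS}.

\begin{cor}\label{co-dsr}
If $\Omega$ is a $*$-preserving domain of slice regularity, then it is axially symmetric.
\end{cor}

\begin{proof}
Suppose that $z\in D_I\setminus D_J$. Join a real point to $z$ by a path $\gamma$ in $D_I$, and let $w$ be the first point of $\gamma$ outside $D_J$. It is not real, so there is a disc $B\subset D_I\setminus\R$ about $w$. By the preceding proof, each $f\in\SR(\Omega)$ equals $\sum\phi_lc_l$ on $\Omega_\R$, with real-valued $\phi_l\in A$ and $c_l\in\HH$. Extend the $\phi_l$ to $D_I$. Then $\zeta^J\mapsto\sum\phi_l(\zeta)^Jc_l$ is slice regular on $B^J\not\subset\Omega$. By the identity theorem along $\gamma$, it agrees with $f$ on a small disc, independent of $f$, about a point of $\gamma^J$ shortly before $w^J$. This is a contradiction.
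\end{proof}

We now show that linear algebra cannot be removed from the criterion. Let $\Gamma$ be a connected simple graph with vertices $1,\dots,m$, where $m\ge2$. Assign distinct units $I_e\in\Sp$ to its edges. In $\C$ put
\[
B_v:=\{|z-3v|<1\},\qquad T_v:=\{|x-3v|<1,\ y>0\},\qquad P:=\{y>2\},
\]
and $U_e:=T_v\cup T_w\cup P$ for $e=\{v,w\}$. The set
\[
\Omega_\Gamma:=\bigcup_{v}\bigcup_{I\in\Sp}B_v^I\ \cup\ \bigcup_eU_e^{I_e}
\]
is slice-open and slice-connected. It consists of $m$ balls, joined through one half-plane for each edge. Consider the linear system
\begin{equation}\label{eq-net}
\lambda_{I_e}(a_v-a_w)=0\quad\text{for all edges }e=\{v,w\},\qquad a_1,\dots,a_m\in\HH .
\end{equation}
It prescribes the direction of each edge of a drawing of $\Gamma$ in the plane $\HH=\C^2$. Such systems are the direction networks of Whiteley (see \cite{ST}).

\begin{prop}\label{pr-graph}
The set $\Omega_\Gamma$ is $*$-preserving if and only if every solution of \eqref{eq-net} has $a_1=\dots=a_m$.
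\end{prop}

\begin{proof}
Suppose that all solutions are constant. Then every vertex lies on at least two edges, since a vertex on a single edge could be moved. Let $f\in\SR(\Omega_\Gamma)$. Using $\hat f(\cdot,\pm I_e)$ for two edges at $v$, we extend $f|_{B_v\cap\R}$ to a holomorphic map $F_v$ into $\HH=\C^2$, defined on the union of $B_v\cup T_v\cup P$ and its mirror image. For $z\in P$, the values $F_v(z)$ solve \eqref{eq-net}. For $\bar z\in P$, the values $F_v(z)j$ solve it, by \eqref{eq-conj}. So the $F_v$ agree on overlaps and define one map on a set containing every $D_I$. Thus Theorem \ref{th-sch}(c) holds.

Conversely, let $\Omega_\Gamma$ be $*$-preserving, and let $(a_v)$ solve \eqref{eq-net}. Put $U:=P\cup\bigcup_v(B_v\cup T_v)$. Define a locally constant function $\chi$ on $\rho^{-1}(U)$ by
\[
\chi(z^I,I):=\lambda_I(a_v)\quad\text{if } z\in B_v,\ \text{or if } I=I_e,\ z\in U_e\text{ and }v\in e .
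\]
We claim that every relation over $U$ annihilates $\chi$.

Consider the chains $\sum c_l(q_l,I_l)$ that satisfy $\sum c_l\lambda_{I_l}=0$ and, if they lie over $P$, also annihilate $\chi$. Over $U\setminus P$ the first condition implies that the chain annihilates $\chi$, because there $\chi(q,I)=\lambda_I(a_v)$ with $v$ depending only on $\rho(q,I)$. The first condition is preserved by carrying. The second is preserved within $P$, and a nonempty chain can enter $P$ only over a boundary point lying in some $T_v$. So this family of chains is stable under carrying. It contains the generating relations, and the claim follows.

Hence $\chi$ takes each section of $\cE$ over a connected subset of $U$ to a constant. By Theorem \ref{th-sch}(d), $[x,J]$ extends to the connected set $B_v\cup B_w\cup U_e$ for each edge $e=\{v,w\}$. So $\lambda_J(a_v)=\lambda_J(a_w)$ for all $J$, and $a_v=a_w$.
\end{proof}

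\begin{exa}\label{ex-k4}
Let $\Gamma$ be the complete graph on four vertices. The six directions $\ker\lambda_{I_e}$ are distinct, so a nonconstant solution of \eqref{eq-net} is a quadrangle in $\C^2$ with no three vertices collinear. Five of the directions determine such a quadrangle up to translation and scaling. By Desargues' involution theorem \cite{Co}, the sixth direction fits if and only if some projective involution exchanges the directions of opposite sides. The Hopf map $\ker\lambda_I\mapsto I$ identifies the projective line of directions conformally with $\Sp$, up to orientation. Therefore \emph{$\Omega_\Gamma$ is $*$-preserving if and only if no M\"obius involution of $\Sp$ exchanges}
\[
I_{12}\leftrightarrow I_{34},\qquad I_{13}\leftrightarrow I_{24},\qquad I_{14}\leftrightarrow I_{23}.
\]

For the pairs $(i,-i)$, $(j,-j)$, $(k,-k)$, the only involution exchanging the first two pairs is the half-turn about $k$, which fixes $k$. So this domain is $*$-preserving. It is not self-stem-preserving in the sense of \cite{DJRY}, because a path joining two balls through $P$ lies in only one half-plane.

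For the pairs $(i,j)$, $(-i,-j)$, $(k,-k)$, the half-turn about $i+j$ exchanges all three. So this domain is not $*$-preserving.

Some diffeomorphism $\tau$ of $\Sp$ takes the first labelled configuration to the second. The map $x+yI\mapsto x+y\tau(I)$, $y\ge0$, is a homeomorphism of $\HH$ for both the Euclidean and the slice topology, and it takes the first domain onto the second.
\end{exa}

\begin{rmk}
Let $\Omega$ be axially symmetric. Then all the $D_I$ equal one plane domain $D$, and condition (d) of Theorem \ref{th-sch} holds with the section $z\mapsto[z^J,J]$. We get $X(\Omega)=D$ and $\SR(\Omega)=\cS(D)$, and \eqref{eq-rep} has a single term. So in this case we recover the classical $*$-product and the representation formula of \cite{CGSS,GP}.
\end{rmk}

\end{document}
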